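# Sharp superconvergence of the mortar MAC–mixed finite element method for Stokes–Darcy flow on non-matching grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boon, Gläser, Helmig, Weishaupt and Yotov proved first-order convergence for a mortar coupling of the MAC scheme with lowest-order Raviart–Thomas elements, and observed second order numerically. We prove superconvergence for a flat interface, in two and three dimensions, on non-uniform and non-matching grids. With piecewise linear mortars, the Stokes velocity, its full gradient and both pressures converge with order 2, even on unstructured Darcy meshes. With piecewise constant mortars we obtain order 3/2. Matching lower bounds show that the observed second order in all variables is false asymptotically for both mortars. One further solve with the same matrix restores order 2 in all variables on rectangular meshes with diagonal permeability.

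## 1. Introduction

### Known results

Boon, Gläser, Helmig, Weishaupt and Yotov [1] couple the MAC scheme for Stokes flow with the RT₀ mixed method for Darcy flow through a mortar variable. They prove $O(h)$ bounds for all unknowns [1, Theorems 1 and 2]. To my knowledge these are the best known bounds for this method on non-matching grids. Their experiments [1, §7.1] show order 2 for every variable in midpoint-rule norms, with constant and with linear mortars. They also show order 2 for the $L^2$ error of the linear mortar. These observations are left unproved.

Related problems are better understood.

- For the Stokes problem alone, Li and Sun [11] and Rui and Li [14] prove order 2 for the MAC velocity and pressure on non-uniform grids.
- For Stokes–Darcy MAC schemes on *matching* rectangular grids, Shiue, Ong and Lai [17] prove order 1. Rui and Sun [15] prove order 2 for velocities and pressures in discrete $L^2$ norms; see also [12].
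- For Darcy–Darcy coupling with linear mortars, Arbogast, Cowsar, Wheeler and Yotov [2] prove order 2 for the pressure and, on rectangular grids, order 3/2 for the velocity.

### What is new

1. With linear mortars, the unmodified method has order 2 for the Stokes velocity, all its first derivatives, and both pressures. The Darcy mesh may be unstructured and the permeability a full tensor. On rectangular meshes with diagonal permeability, the mortar has order 2 in $L^2$.
2. With constant mortars, the case analysed in [1], the Stokes variables, the Darcy pressure and the mortar have order 3/2. On rectangular meshes with diagonal permeability, so does the Darcy velocity, for either mortar.
3. The exponent 3/2 is sharp for the Stokes gradient with constant mortars, and for the Darcy velocity with either mortar. This holds on the interface grids used in [1, §7.1].
4. A conservative correction of the constant-mortar method removes both obstructions.

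Our hypotheses are narrower than those of [1]: the Stokes region is a box, the interface is one of its faces, the Darcy region is convex, and the meshes are quasi-uniform. This includes the geometry of the convergence test in [1]. As usual for superconvergence, we also need more derivatives of the solution.

## 2. Setting and results

### 2.1 The problem

Let $n\in\{2,3\}$ and $\Omega_S=\prod_{i=1}^n(0,L_i)$. Let $\Gamma$ be the face of $\Omega_S$ in $\{x_n=0\}$, and let $\Sigma$ be the union of the other closed faces. Let $\Omega_D\subset\{x_n<0\}$ be a bounded convex polytope having $\Gamma$ as a face, with outer normal $\mathbf n$.

The permeability $K\in W^{2,\infty}(\Omega_D)$ is symmetric and uniformly positive definite. For constants $\mu,\alpha>0$ put $A=\mu K^{-1}$ and $\beta_i=\mu\alpha/\sqrt{K_{ii}}$. For a vector field on either side of $\Gamma$, write $\gamma v=v_n|_\Gamma$ for the trace of its last component. With $\sigma=2\mu\varepsilon(u_S)-p_S\,\mathrm{Id}$, the problem is

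$$
\begin{aligned}
&-\operatorname{div}\sigma=f_S,\quad \operatorname{div}u_S=0\ \text{ in }\Omega_S,\qquad u_S=0\ \text{ on }\Sigma,\\
&Au_D+\nabla p_D=0,\quad \operatorname{div}u_D=f_D\ \text{ in }\Omega_D,\qquad u_D\cdot\mathbf n=0\ \text{ on }\partial\Omega_D\setminus\Gamma,\\
&\gamma u_S=\gamma u_D=:g,\qquad -\sigma_{nn}=p_D=:\lambda,\qquad \sigma_{in}=\beta_iu_{S,i}\ \ (i<n)\qquad\text{on }\Gamma .
\end{aligned}
$$

Here $\int f_D=0$, and we normalise $\int_{\Omega_D}p_D=0$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on a subdomain, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\Gamma$ for those on $\Gamma$. The $H^\tau$ norm is $\|\cdot\|_\tau$. We assume

$$\mathcal M:=\|u_S\|_3+\|p_S\|_2+\|u_D\|_2+\|p_D\|_3<\infty .$$

Then $g$, $\lambda$ and $\sigma_{in}|_\Gamma=\beta_iu_{S,i}$ $(i<n)$ have $H^2(\Gamma)$ norms $\lesssim\mathcal M$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on the domains, the coefficients and the constants in the mesh assumptions.

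### 2.2 The method

**Stokes side.** The grid is a tensor grid with at least two cells in each direction and all cell sides $\simeq h$. The cell sizes need not vary smoothly.

In one direction, let $0=t_0<\dots<t_N=L$ be the *nodes*, and let $\ell_k$ and $m_k$ be the length and midpoint of $(t_{k-1},t_k)$. Put $m_0=0$, $m_{N+1}=L$ and $\ell_0=\ell_{N+1}=0$. For a function $a$ on the nodes and a function $c$ on the $m$-points, define

$$Da(m_k)=\frac{a(t_k)-a(t_{k-1})}{\ell_k}\quad(1\le k\le N),\qquad Dc(t_k)=\frac{c(m_{k+1})-c(m_k)}{m_{k+1}-m_k}\quad(0\le k\le N).$$

In integrals, grid functions are piecewise constant: a value at $t_k$ is spread over $(m_k,m_{k+1})$, and a value at $m_k$ over $(t_{k-1},t_k)$. The *end values*, at $m_0$ and $m_{N+1}$, carry no volume. Summation by parts reads

$$\int_0^L(c\,Da+a\,Dc)=a(L)c(L)-a(0)c(0).\tag{1}$$

The component $v_i$ of a MAC velocity lives at the points whose $i$-th coordinate is a node and whose other coordinates are $m$-points. Let $V_S$ be the space of such fields that vanish at all points of $\Sigma$. As in [1], the tangential values on $\Gamma$ are unknowns. Integrals over $\Gamma$ use the values at $x_n=0$.

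Let $D_j$ be $D$ in direction $j$. The functions $D_jv_i$ and $D_iv_j$ live at the same points. Put

$$\nabla_hv=(D_jv_i)_{i,j},\qquad \varepsilon_hv=\tfrac12(\nabla_hv+\nabla_hv^T),\qquad \operatorname{div}_hv=\sum_iD_iv_i .$$

The space $W_S$ consists of the cellwise constants. The operator $I$ samples a continuous quantity at the points where its discrete counterpart lives. Finally,

$$a_h(u,v)=2\mu(\varepsilon_hu,\varepsilon_hv)+\sum_{i<n}\langle (I\beta_i)u_i,v_i\rangle .$$

**Darcy side.** Take a conforming, shape-regular mesh of simplices or parallelotopes with diameters $\simeq h$. Let $V_D$ be the RT₀ space with zero flux on $\partial\Omega_D\setminus\Gamma$, and let $\Pi$ be its canonical interpolant. Let $Q$ be the $L^2$ projection onto the cellwise constants $W_D$. Some statements use the extra hypothesis

> **(T)** The Darcy cells are axis-parallel boxes and $K$ is diagonal.

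**Interface.** Let $M_S$ and $M_D$ be the piecewise constants on the two trace grids, which are unrelated. Let $\Lambda_h\subset L^2(\Gamma)$ be the mortar space. Denote the $L^2(\Gamma)$ projections onto these spaces by $P_S$, $P_D$ and $P_\Lambda$. We treat both choices of [1, §4]:

> **(P0)** $\Lambda_h=M_D$.
>
> **(P1)** $\Lambda_h$ contains the constants, $\|\xi\|_\Gamma\lesssim\|P_D\xi\|_\Gamma$ for $\xi\in\Lambda_h$, and $\|\phi-P_\Lambda\phi\|_\Gamma\lesssim h^2\|\phi\|_{2,\Gamma}$.

Case (P1) covers continuous or discontinuous mortars of degree at least one that satisfy the stability condition of [1].

**The scheme.** Given $r,s\in L^2(\Gamma)$ with $P_\Lambda r=0$ and $P_Ss=0$, find $(u_{S,h},p_{S,h},u_{D,h},p_{D,h},\lambda_h)$ in $V_S\times W_S\times V_D\times W_D\times\Lambda_h$, with $\int p_{D,h}=0$, such that

$$
\begin{aligned}
a_h(u_{S,h},v)-(p_{S,h},\operatorname{div}_hv)-\langle\lambda_h+r,\gamma v\rangle&=(f_S,v)&&\forall v\in V_S,\\
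(Au_{D,h},v)-(p_{D,h},\operatorname{div}v)+\langle\lambda_h,\gamma v\rangle&=0&&\forall v\in V_D,\\
\operatorname{div}_hu_{S,h}=0,\qquad \operatorname{div}u_{D,h}&=Qf_D,\\
P_\Lambda(\gamma u_{S,h}+s-\gamma u_{D,h})&=0 .
\end{aligned}\tag{2}
$$

By (1), the first line consists of the momentum balances on the control volumes (half volumes at $\Gamma$) and the slip condition at the tangential unknowns on $\Gamma$. So for $r=s=0$ this is the mortar MAC–MFE method of [1, §3 and §6.1], with piecewise constant normal velocities on $\Gamma$ as specified there. We call it the *original method*.

**The corrected method.** For each cell $T$ of a trace grid, choose $n$ cells within distance $\lesssim h$ whose centroids span an $(n-1)$-simplex of inradius $\gtrsim h$. On a tensor grid, take $T$ and one neighbour in each direction. For piecewise constant $\xi$, let $G_T$ be the gradient of the affine function interpolating $\xi$ at these centroids. With $x_T$ the centroid of $T$, put

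$$R\xi|_T=\xi|_T+G_T\cdot(x-x_T).$$

If the grid is too coarse for such a choice, then $h\simeq1$ and we put $R\xi=\xi$.

This defines $R_S$ and $R_D$. They are local and recover affine functions from their cell means. Hence, for $*\in\{S,D\}$ and $\xi\in M_*$,

$$P_*R_*\xi=\xi,\qquad\|R_*\xi\|_\Gamma\lesssim\|\xi\|_\Gamma,\qquad\|\phi-R_*P_*\phi\|_\Gamma\lesssim h^2\|\phi\|_{2,\Gamma}.\tag{3}$$

The *corrected method* first solves the original (P0) method, obtaining $u^0_{S,h}$ and $\lambda_h^0$. It then solves (2) with

$$r=R_D\lambda_h^0-\lambda_h^0,\qquad s=R_S\gamma u_{S,h}^0-\gamma u_{S,h}^0 .$$

Both solves use the same matrix. Local conservation is retained: $s$ only redistributes flux within each Stokes face, and $r$ only redistributes force within each Darcy face.

### 2.3 Main results

Define

$$
\begin{gathered}
\mathcal E_\nabla=\|I\nabla u_S-\nabla_hu_{S,h}\|,\qquad
\mathcal E_S=\mathcal E_\nabla+\|Iu_S-u_{S,h}\|+\|Ip_S-p_{S,h}\|,\\
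\mathcal E_p=\|Qp_D-p_{D,h}\|,\qquad
\mathcal E_\lambda=\|P_\Lambda\lambda-\lambda_h\|_\Gamma,\qquad
\mathcal E_u=\|\Pi u_D-u_{D,h}\|.
\end{gathered}
$$

These correspond to the superconvergent quantities measured in [1, §7.1]. Since $\Pi u_D-u_{D,h}$ is divergence free, $\mathcal E_u$ is also its $H(\operatorname{div})$ norm.

**Theorem 1 (superconvergence).** *Problem (2) has a unique solution. Each error is $\lesssim h^k\mathcal M$, with $k$ given by the table. No smallness of $h$ is required.*

| Method | $\mathcal E_S$ | $\mathcal E_p$ | $\mathcal E_\lambda$ | $\mathcal E_u$ | $\mathcal E_\lambda$ under (T) | $\mathcal E_u$ under (T) |
|---|---|---|---|---|---|---|
| original, (P0) | 3/2 | 3/2 | 3/2 | 1 | 3/2 | 3/2 |
| original, (P1) | 2 | 2 | 3/2 | 1 | 2 | 3/2 |
| corrected, (P0) | 2 | 2 | 3/2 | 1 | 2 | 2 |

*In particular, $\|\lambda-\lambda_h\|_\Gamma\lesssim h^2\mathcal M$ under (P1) and (T).*

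**Theorem 2 (sharpness).** *There are $c,C>0$ such that the original method satisfies*

$$\mathcal E_u\ge c\,h^{1/2}\|P_\Lambda(P_S-P_D)g\|_\Gamma-Ch^2\mathcal M\qquad\text{under (P0) or (P1)},\tag{4}$$

$$\mathcal E_\nabla\ge c\,h^{1/2}\|P_S(\lambda-P_D\lambda)\|_\Gamma-Ch^2\mathcal M\qquad\text{under (P0)}.\tag{5}$$

*Let $n=2$ and $L_1=1$. Let the Stokes and Darcy trace grids be uniform, with $a\nu$ and $b\nu$ cells, where $a,b$ are fixed positive integers and $\nu\to\infty$.*

1. *Under (P0), if $a\nmid b$ and $\lambda$ is not constant, then $\liminf h^{-3/2}\mathcal E_\nabla>0$.*
2. *Under (P0), if $b\nmid a$ and $g$ is not constant, then $\liminf h^{-3/2}\mathcal E_u>0$.*
3. *If $(a,b)=(16,15)$, the continuous piecewise linears on $14\nu$ uniform cells satisfy (P1). For this mortar, if $g$ is not constant, then $\liminf h^{-3/2}\mathcal E_u>0$.*

**Remarks.**

(a) Multilinear interpolation of grid values, extended linearly up to the boundary, is stable and reproduces affine functions. It therefore turns the bound for $\mathcal E_S$ into a bound of the same order for true $L^2$ approximations of $u_S$, $\nabla u_S$ and $p_S$.

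(b) The off-diagonal part of the MAC gradient is often described as first order on non-uniform grids; see for example [20]. That is the order of the difference quotients of the nodal error, because $\nabla_hIu_S-I\nabla u_S$ is only $O(h)$. The error $\mathcal E_\nabla$ compares with the exact derivatives, and includes the boundary points.

(c) In [1] the pressure has mean zero over both subdomains. That normalisation shifts the pressure and mortar errors by a constant of size $O(\mathcal E_S+h^2\mathcal M)$, so the table is unchanged.

## 3. The MAC operator

Let $\widetilde H^\tau(\Gamma)$ denote the elements of $H^\tau(\mathbb R^{n-1})$ supported in $\overline\Gamma$.

**Lemma 3 (stability).**

1. *For $v\in V_S$, $\ \|v\|+\|v\|_\Gamma\lesssim\|\nabla_hv\|\lesssim\|\varepsilon_hv\|$.*
2. *For $v\in V_S$ there is $\psi\in\widetilde H^{1/2}(\Gamma)$ with $\|\psi\|_{\widetilde H^{1/2}}+h^{-1/2}\|\psi-\gamma v\|_\Gamma\lesssim\|\nabla_hv\|$.*
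3. *For $q\in W_S$ there is $v\in V_S$ with $\operatorname{div}_hv=q$ and $\|\nabla_hv\|\lesssim\|q\|$. If $\int q=0$, one can take $\gamma v=0$.*

*Proof.* The first inequality in part 1 follows by summing $D_nv_i$ from the top face, where $v$ vanishes.

For Korn's inequality we read MAC values as spline coefficients, in the spirit of [4]. In one direction, let $E^1a$ be the piecewise linear interpolant of a nodal function, and let $E^2c(t)=c(0)+\int_0^tE^1Dc$. Then

$$(E^1a)'=Da,\qquad (E^2c)'=E^1Dc .$$

By induction on $k$, the quadratic $E^2c$ on $(t_{k-1},t_k)$ has Bernstein coefficients

$$c(m_k)-\tfrac{\ell_k}2Dc(t_{k-1}),\qquad c(m_k),\qquad c(m_k)+\tfrac{\ell_k}2Dc(t_k).$$

Thus $E^2$ reproduces constants and the values at $0$ and $L$. The map from $(c(m_{k-1}),c(m_k),c(m_{k+1}))$ to these coefficients is uniformly bounded and has a uniformly bounded inverse.

Define $(Ev)_i$ by applying $E^1$ to $v_i$ in direction $i$ and $E^2$ in the other directions. Then $Ev\in H^1(\Omega_S)^n$, $Ev=0$ on $\Sigma$, and

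$$\partial_j(Ev)_i=E_{ij}D_jv_i .$$

For $i\ne j$, the operator $E_{ij}$ applies $E^1$ in directions $i,j$ and $E^2$ in any remaining direction. The operator $E_{ii}$ is piecewise constant extension in direction $i$ and $E^2$ in the others. Since $E_{ij}=E_{ji}$, we get $\varepsilon(Ev)_{ij}=E_{ij}(\varepsilon_hv)_{ij}$.

In the rest of this argument $t_k,m_k,\ell_k$ refer to direction $n$. Let $\Omega'=\Omega_S\cap\{x_n>t_1\}$. Every end value that enters $E_{ij}D_jv_i$ on $\Omega'$ is a difference along a face of $\Sigma$, and so vanishes. Apply Korn's inequality to the zero extension of $Ev|_{\Omega'}$ to the upward translate of $\Omega_S$ by $t_1$:

$$\|\nabla Ev\|_{\Omega'}\lesssim\|\varepsilon(Ev)\|_{\Omega'}\lesssim\|\varepsilon_hv\|.$$

By the local invertibility above, this bounds all contributions to $\|\nabla_hv\|$ except those of $D_nv_n$ at height $m_1$, and of $D_iv_n$ and $D_nv_i$ $(i<n)$ at height $t_0$. The first is itself a strain. For the others use

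$$D_iv_n|_{t_0}=D_iv_n|_{t_1}-\ell_1D_i(\varepsilon_hv)_{nn}|_{m_1},\qquad D_nv_i=2(\varepsilon_hv)_{in}-D_iv_n,$$

and note that $\ell_1D_i$ is uniformly bounded. This proves part 1.

For part 2 take $\psi=(Ev)_n|_\Gamma$. All end values of $D_jv_n$ vanish, so $\|(Ev)_n\|_1\lesssim\|\nabla_hv\|$. The zero extension of $(Ev)_n$ to the upper half-space is in $H^1$, which bounds $\|\psi\|_{\widetilde H^{1/2}}$. The Bernstein coefficients give

$$\|\psi-\gamma v\|_\Gamma\lesssim h\sum_{j<n}\|D_jv_n\|_\Gamma\lesssim h^{1/2}\|\nabla_hv\|.$$

For part 3 choose $\phi\in H^1(\Omega_S)^n$ with $\phi|_\Sigma=0$, $\operatorname{div}\phi=q$ and $\|\phi\|_1\lesssim\|q\|$. If $\int q=0$, one can take $\phi\in H_0^1(\Omega_S)^n$ [9]. The general case reduces to this one by subtracting a multiple of a fixed field with nonzero flux through $\Gamma$.

At the centre of each grid face normal to direction $i$, let $v_i$ be the mean of $\phi_i$ over that face. Set $v=0$ on $\Sigma$, and copy each tangential value on $\Gamma$ from the point above it. The divergence theorem gives $\operatorname{div}_hv=q$. The scaled trace and Poincaré inequalities on pairs of adjacent cells, and the Friedrichs inequality on cells with a face in $\Sigma$, give $\|\nabla_hv\|\lesssim\|\nabla\phi\|$. ∎

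The next lemma uses an interpolant with a mesh-dependent second-order correction. This device comes from Weiser and Wheeler [19] and, for the MAC scheme, from Rui and Li [14].

**Lemma 4 (consistency).** *There is $\tilde u\in V_S$ with $\operatorname{div}_h\tilde u=0$ and*

$$\|\nabla_h\tilde u-I\nabla u_S\|+\|\tilde u-Iu_S\|+\|\tilde u-Iu_S\|_\Gamma+\|\gamma\tilde u-P_Sg\|_\Gamma\lesssim h^2\mathcal M,\tag{6}$$

*such that for all $v\in V_S$*

$$a_h(\tilde u,v)-(Ip_S,\operatorname{div}_hv)-\langle\lambda,\gamma v\rangle=(f_S,v)+\mathcal R(v),\qquad|\mathcal R(v)|\lesssim h^2\mathcal M\|\nabla_hv\|.\tag{7}$$

*Proof.* We apply the Bramble–Hilbert lemma on the union of the cells touching a given grid point. This is a box with sides $\simeq h$. Point values are admissible because $H^2\subset C^0$ in dimension at most three.

*The interpolant.* In one direction put

$$J\phi(m_k)=2\phi(m_k)-\tfrac12\big[\phi(m_k-\tfrac{\ell_k}2)+\phi(m_k+\tfrac{\ell_k}2)\big],\qquad0\le k\le N+1 .$$

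For quadratic $\phi$ this equals $\phi(m_k)-\ell_k^2\phi''/8$. Regarding $\ell$ as a function on the $m$-points, we have

$$D(\ell^2/8)(t_k)=\frac{\ell_{k+1}-\ell_k}4=\frac{m_k+m_{k+1}}2-t_k,\qquad0\le k\le N.\tag{8}$$

Hence $DJ\phi(t_k)=\phi'(t_k)$ for quadratics at every node, including the two boundary nodes.

Define $\hat u_i$ by sampling $u_{S,i}$ at the nodes in direction $i$ and applying $J$ in the other directions. A value of $\hat u$ on a face of $\Omega_S$ uses only values of $u_S$ on that face, so $\hat u\in V_S$.

The expression $\nabla_h\hat u-I\nabla u_S$ vanishes locally when $u_S$ has total degree at most two. The expressions $\hat u-Iu_S$ and $Ig-P_Sg$ vanish locally for affine functions. Bramble–Hilbert, in $\Omega_S$ and on $\Gamma$, gives (6) for $\hat u$. In particular $\|\operatorname{div}_h\hat u\|\lesssim h^2\mathcal M$.

Let $\tilde u$ be $\hat u$ minus the field given by Lemma 3(3) for $q=\operatorname{div}_h\hat u$. By Lemma 3(1), the bound (6) persists.

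*The residual.* Fix $v\in V_S$. By (1),

$$B_{ij}(\varphi):=-(D_j\varphi,v_i)=(\varphi,D_jv_i)+\delta_{jn}\langle\varphi,v_i\rangle .$$

Let $\bar\sigma_{ij}$ be the means of $\sigma_{ij}$ over those faces of the control volumes of $v_i$ that are normal to direction $j$. Integrating the momentum equation over the control volumes gives the exact identity

$$(f_S,v)=\sum_{i,j}B_{ij}(\bar\sigma_{ij}).$$

For $j=i$, the interior faces are centred at cell centres. Hence $\|\bar\sigma_{ii}-I\sigma_{ii}\|\lesssim h^2\mathcal M$. The boundary term in $B_{nn}(\bar\sigma_{nn})$ is exactly $-\langle\lambda,\gamma v\rangle$.

For $j\ne i$, the faces are off-centre in direction $i$ by the amount in (8). Put

$$\chi=\tfrac18\ell^2D_i(I\sigma_{ij}),\qquad \omega=\bar\sigma_{ij}-I\sigma_{ij}-D_i\chi ,$$

where $\ell$ is the cell length in direction $i$ and $\chi$ has zero end values in that direction. By (8), $\omega$ vanishes locally for affine $\sigma_{ij}$, so $\|\omega\|\lesssim h^2\mathcal M$. If $j=n$, the values of $\omega$ on $\Gamma$ depend only on $\sigma_{in}|_\Gamma\in H^2(\Gamma)$, so also $\|\omega\|_\Gamma\lesssim h^2\mathcal M$. Therefore $|B_{ij}(\omega)|\lesssim h^2\mathcal M\|\nabla_hv\|$.

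Differences in different directions commute, and $\chi$ has zero end values. So (1) gives

$$B_{ij}(D_i\chi)=-(D_iD_j\chi,v_i)=(D_j\chi,D_iv_i).$$

The mixed difference vanishes on affine functions. Hence $\|D_j\chi\|\lesssim h^2\|D_iD_jI\sigma_{ij}\|\lesssim h^2\mathcal M$. Altogether,

$$(f_S,v)=(I\sigma,\nabla_hv)+\sum_{i<n}\langle I(\beta_iu_{S,i}),v_i\rangle-\langle\lambda,\gamma v\rangle+O(h^2\mathcal M\|\nabla_hv\|).$$

Insert $I\sigma=2\mu I\varepsilon(u_S)-(Ip_S)\mathrm{Id}$ and use (6) to obtain (7). ∎

## 4. Tools for the Darcy region

We use the following standard facts [3]:

- $\operatorname{div}\Pi=Q\operatorname{div}$, $\ \gamma\Pi=P_D\gamma$, and $\|z-\Pi z\|\lesssim h\|z\|_1$.
- $\|\gamma v\|_\Gamma\lesssim h^{-1/2}\|v\|$ for $v\in V_D$.
- $\|\phi-P\phi\|_\Gamma\lesssim h^\tau\|\phi\|_{\tau,\Gamma}$ for $0\le\tau\le1$ and $P\in\{P_S,P_D,P_\Lambda\}$. Under (P1), interpolation gives this for $P_\Lambda$ and $0\le\tau\le2$.

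Put $\epsilon_h=h^2$ under (T) and $\epsilon_h=h$ otherwise. Then

$$|(A(u_D-\Pi u_D),v)|\lesssim\epsilon_h\mathcal M\|v\|\qquad\forall v\in V_D.\tag{9}$$

The case (T) is classical [7], and the argument is short. Replacing $A$ by its cell means costs $O(h^2\mathcal M\|v\|)$. For affine $u$ on a box with centre $x^0$,

$$(u-\Pi u)_i=\sum_{j\ne i}\partial_ju_i\,(x_j-x^0_j).$$

This is orthogonal to $v_i$, which depends only on $x_i$. Bramble–Hilbert now gives (9).

For $F\in L^2(\Omega_D)$ and $\psi\in L^2(\Gamma)$, define the *dual solution* $(z,q)$ as follows. The function $q\in H^1(\Omega_D)$ has mean zero, $z=A^{-1}\nabla q$, and

$$(z,\nabla\phi)=(F,\phi)+\langle\psi,\phi\rangle\qquad\text{for all }\phi\in H^1(\Omega_D)\text{ of mean zero}.\tag{10}$$

Thus $\gamma z=\psi$, the flux vanishes on the rest of the boundary, and $-\operatorname{div}z=F-c_0$ with $c_0=(\int F+\int_\Gamma\psi)/|\Omega_D|$.

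**Lemma 5.** *For $\tau\in\{0,\frac12\}$ and $\psi\in\widetilde H^\tau(\Gamma)$,*

$$\|q\|_{3/2+\tau}+\|q\|_{1+\tau,\Gamma}+h^{-1/2-\tau}\|z-\Pi z\|\lesssim\|F\|+\|\psi\|_{\widetilde H^\tau}.$$

*Moreover $\Pi z\in V_D$, $\ \gamma\Pi z=P_D\psi$, and $-\operatorname{div}\Pi z=QF-c_0$.*

*Proof.* Let $\tau=\frac12$. We use two published results.

- On a bounded Lipschitz domain in dimension two or three, if $\varphi\mathbf n\in H^{1/2}(\partial\Omega_D)^n$, then there is $\phi\in H^2\cap H_0^1$ with normal derivative $\varphi$ and $\|\phi\|_2\lesssim\|\varphi\mathbf n\|_{1/2,\partial\Omega_D}$ [8, 5].
- On a bounded convex domain, the homogeneous conormal problem with symmetric, uniformly elliptic Lipschitz coefficients and $L^2$ data is $H^2$-regular [10, Theorem 3.2.1.3].

Apply the first result to the zero extension of $\psi/(A^{-1})_{nn}$. Then $q-\phi$ has zero conormal derivative, and the second result bounds $\|q\|_2$. The remaining claims follow from the trace theorem on the flat face $\Gamma$ and the properties of $\Pi$.

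For $\tau=0$ we may assume $F=0$, by linearity. The map $\psi\mapsto(q,q|_\Gamma)$ is bounded between the spaces

$$\widetilde H^{-1/2}(\Gamma)=(H^{1/2}(\Gamma))'\to H^1(\Omega_D)\times H^{1/2}(\Gamma),\qquad \widetilde H^{1/2}(\Gamma)\to H^2(\Omega_D)\times H^{3/2}(\Gamma).$$

By interpolation [13, Appendix B], it is bounded from $L^2(\Gamma)$ to $H^{3/2}(\Omega_D)\times H^1(\Gamma)$.

On the reference cell, $\Pi$ preserves constants and is bounded on $L^3\cap H(\operatorname{div})$ [3, §2.5.1]. Since $H^{1/2}\subset L^3$, scaling gives

$$\|z-\Pi z\|\lesssim h^{1/2}\|z\|_{1/2}+h\|\operatorname{div}z\|.$$

The identities for $\Pi z$ extend from $\widetilde H^{1/2}(\Gamma)$ to $L^2(\Gamma)$ by density. ∎

## 5. Proof of Theorem 1

### 5.1 Solvability

Without the pressure normalisation, (2) is a square linear system, symmetric after a choice of signs. For zero data, testing with the solution gives

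$$a_h(u_{S,h},u_{S,h})+(Au_{D,h},u_{D,h})=0 .$$

So both velocities vanish, by Lemma 3(1). Testing the second line of (2) with the RT₀ basis shows that $p_{D,h}$ is a constant $c$ and that $P_D\lambda_h=c$. Hence $\lambda_h=c$. Since $\int\operatorname{div}_hv=-\int_\Gamma\gamma v$, the first line and Lemma 3(3) give $p_{S,h}=c$.

The kernel therefore consists of the common constants. The data annihilate it because $\int f_D=\int_\Gamma s=0$. This proves existence, and the normalisation gives uniqueness.

### 5.2 Error equations

By linearity take $\mathcal M=1$. Define the errors

$$w=\tilde u-u_{S,h},\qquad X=\|\nabla_hw\|,\qquad\pi=Ip_S-p_{S,h},\qquad\eta=P_Sg-\gamma u_{S,h},$$

$$e=\Pi u_D-u_{D,h},\qquad e_p=Qp_D-p_{D,h},\qquad e_\lambda=P_\Lambda\lambda-\lambda_h .$$

Then $\operatorname{div}_hw=0$, $\operatorname{div}e=0$ and $\int e_p=0$. By (6) and Lemma 3(1),

$$\|\eta-\gamma w\|_\Gamma\lesssim h^2,\qquad\|\eta\|_\Gamma\lesssim h^2+X,\qquad\mathcal E_S\lesssim h^2+X+\|\pi\|.\tag{11}$$

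The two interface defects are

$$\rho=\lambda-P_\Lambda\lambda-r,\qquad\zeta=g-P_Sg-s .$$

They satisfy $P_\Lambda\rho=0$ and $P_S\zeta=0$. To treat both mortars together, set

$$
\begin{array}{llll}
\text{(P0):}& d=\zeta,&\delta=0,&\kappa=\|\zeta\|_\Gamma;\\[2pt]
\text{(P1):}& d=\zeta-(g-P_Dg),&\delta=P_D(\lambda-P_\Lambda\lambda),&\kappa=h .
\end{array}
$$

Subtract (2) from (7) and from the weak Darcy law, and note that $\gamma u_{S,h}+s=g-\zeta-\eta$. This gives

$$a_h(w,v)-(\pi,\operatorname{div}_hv)=\langle e_\lambda+\rho,\gamma v\rangle+\mathcal R(v)\qquad\forall v\in V_S,\tag{12}$$

$$(Ae,v)-(e_p,\operatorname{div}v)+\langle e_\lambda+\delta,\gamma v\rangle=-(A(u_D-\Pi u_D),v)\qquad\forall v\in V_D,\tag{13}$$

$$P_\Lambda\gamma e=P_\Lambda(d+\eta).\tag{14}$$

**Proposition 6.** *Suppose $\|\rho\|_\Gamma+\|\zeta\|_\Gamma\lesssim h$, and put $Y=h^2+h^{1/2}\|\rho\|_\Gamma$. Then*

$$X+\|\pi\|+\|\eta\|_\Gamma+\|e_p\|\lesssim Y,\qquad\|e_\lambda\|_\Gamma\lesssim h^{3/2},\qquad\|e\|\lesssim h .$$

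*Under (T), moreover, $\|e_\lambda\|_\Gamma\lesssim Y$ and $\|e\|\lesssim Y+h^{1/2}\kappa$.*

A joint energy estimate would limit $X$ to the order of $\|e\|$. We avoid this by a duality argument of Douglas–Roberts type [6] in the Darcy region alone, whose leading coupling term has a favourable sign. No regularity of a dual Stokes problem is needed.

*Proof.* We have $\kappa\lesssim h$. Since $P_S\zeta=0$ and $P_D(g-P_Dg)=0$,

$$|\langle d,\phi\rangle|\lesssim\kappa h^\tau\|\phi\|_{\tau,\Gamma}\quad(0\le\tau\le1),\qquad\|\delta\|_\Gamma\lesssim h\kappa .\tag{15}$$

**Step 1: the Darcy velocity in terms of $X$.** The map $P_D:\Lambda_h\to M_D$ is uniformly bounded below. Its adjoint $P_\Lambda:M_D\to\Lambda_h$ therefore has a uniformly bounded right inverse. By (14) there is $\theta\in M_D$ with

$$P_\Lambda\theta=P_\Lambda\gamma e,\qquad\|\theta\|_\Gamma\lesssim\kappa+\|\eta\|_\Gamma .$$

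Since $\Lambda_h$ contains the constants, $\int_\Gamma\theta=\int\operatorname{div}e=0$. For $\phi\in H^{1/2}(\Gamma)$, (14) and (15) give

$$|\langle\theta,\phi\rangle|=|\langle\theta-d-\eta,\phi-P_\Lambda\phi\rangle+\langle d+\eta,\phi\rangle|\lesssim(h^{1/2}\kappa+\|\eta\|_\Gamma)\|\phi\|_{1/2,\Gamma}.$$

Let $(z,q)$ solve (10) with data $(F,\psi)=(0,\theta)$. The energy estimate for (10), and Lemma 5 with $\tau=0$, give

$$\|\Pi z\|\lesssim\|z\|+h^{1/2}\|\theta\|_\Gamma\lesssim h^{1/2}\kappa+\|\eta\|_\Gamma .$$

The field $v=e-\Pi z$ satisfies $\operatorname{div}v=0$ and $P_\Lambda\gamma v=0$. Using it in (13), with (9), (15) and the inverse trace inequality, gives $|(Ae,v)|\lesssim(\epsilon_h+h^{1/2}\kappa)\|v\|$. Since $(Av,v)=(Ae,v)-(A\Pi z,v)$, we conclude from (11) that

$$\|e\|\lesssim\epsilon_h+h^{1/2}\kappa+X.\tag{16}$$

**Step 2: duality.** Let $\tau\in\{0,\frac12\}$, and let $(z,q)$ solve (10) with data $(F,\psi)$. Put

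$$\mathcal D=(e_p,F)+\langle P_De_\lambda,\psi\rangle+\langle\eta,q\rangle .$$

We claim that

$$|\mathcal D|\lesssim(h^{3/2+\tau}+h^{1/2}X)\,\big(\|F\|+\|\psi\|_{\widetilde H^\tau}\big),\tag{17}$$

and that under (T) the term $h^{3/2+\tau}$ can be replaced by $h^2$.

Normalise the last factor to 1. Test (13) with $\Pi z$, and use $\int e_p=0$ and $(Ae,z)=(e,\nabla q)=\langle\gamma e,q\rangle$. With (14) this gives $-\mathcal D=T_1+T_2+T_3+T_4$, where

$$
\begin{aligned}
T_1&=(Ae,\Pi z-z),&T_2&=(A(u_D-\Pi u_D),\Pi z),\\
T_3&=\langle\gamma e-d-\eta,\,q-P_\Lambda q\rangle,&T_4&=\langle d,q\rangle+\langle\delta,\psi\rangle .
\end{aligned}
$$

Lemma 5 and (15) give $|T_1|\lesssim h^{1/2+\tau}\|e\|$ and $|T_4|\lesssim h^2$.

Under (T), $|T_2|\lesssim h^2$ by (9). In general, integration by parts gives

$$T_2=(A(u_D-\Pi u_D),\Pi z-z)-(f_D-Qf_D,q-Qq)+\langle g-P_Dg,q-P_Dq\rangle .$$

Since $f_D=\operatorname{div}u_D\in H^1$, it follows that $|T_2|\lesssim h^{3/2+\tau}$.

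Under (P0), (14) says $\gamma e=P_D(d+\eta)$, so $|T_3|\lesssim(h+X)h$. Under (P1),

$$|T_3|\lesssim(h^{-1/2}\|e\|+h+X)\,h^{1+\tau}.$$

In both cases

$$|\mathcal D|\lesssim h^{1/2+\tau}\|e\|+hX+h^2+|T_2| .$$

By (16), $\|e\|\lesssim h+X$ in general, and $\|e\|\lesssim h^{3/2}+X$ under (T). This proves the claim.

Apply (17) first with $\psi=0$ and $\tau=\frac12$, and then with $F=0$ and $\tau=0$. Using (11) and $\|e_\lambda\|_\Gamma\lesssim\|P_De_\lambda\|_\Gamma$, we obtain

$$\|e_p\|\lesssim h^2+X,\qquad\|e_\lambda\|_\Gamma\lesssim h^{3/2}+X,\qquad\|e_\lambda\|_\Gamma\lesssim h^2+X\ \text{ under (T)}.\tag{18}$$

**Step 3: a first bound for $X$.** Add (12) with $v=w$ to (13) with $v=e$, and use (14):

$$a_h(w,w)+(Ae,e)=\mathcal R(w)+\langle\rho,\gamma w\rangle+\langle e_\lambda,\gamma w-\eta-d\rangle-\langle\delta,\gamma e\rangle-(A(u_D-\Pi u_D),e).$$

By (7), (9), (11) and (15), the right side is $\lesssim h(X+\|e_\lambda\|_\Gamma+\|e\|)$. By (16) and (18), this is $\lesssim h(h+X)$. Lemma 3(1) then gives $X^2\lesssim h(h+X)$, so

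$$X\lesssim h.\tag{19}$$

**Step 4: the sharp bound for $X$.** Given $v\in V_S$, take $\psi$ from Lemma 3(2), and let $(z,q)$ solve (10) with data $(0,\psi)$. Then

$$\|\gamma v-P_D\psi\|_\Gamma+\|\gamma v-P_\Lambda\psi\|_\Gamma\lesssim h^{1/2}\|\nabla_hv\|.$$

Since $P_\Lambda\rho=0$,

$$\langle e_\lambda+\rho,\gamma v\rangle=\langle e_\lambda,\gamma v-P_D\psi\rangle+\langle\rho,\gamma v-P_\Lambda\psi\rangle+\mathcal D-\langle\eta,q\rangle .$$

Insert this in (12), and use (18) and (17) with $\tau=\frac12$:

$$\big|a_h(w,v)-(\pi,\operatorname{div}_hv)+\langle\eta,q\rangle\big|\lesssim(Y+h^{1/2}X)\|\nabla_hv\|.\tag{20}$$

Now take $v=w$. Then $\|q\|_\Gamma\lesssim X$, and $\|\eta-\psi\|_\Gamma\lesssim h^2+h^{1/2}X$ by (11) and Lemma 3(2). By (10),

$$\langle\psi,q\rangle=(A^{-1}\nabla q,\nabla q)\ge0 .$$

Hence $\langle\eta,q\rangle\ge-C(h^2+h^{1/2}X)X$. Together with (20) and Lemma 3(1), this gives

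$$X\lesssim Y+h^{1/2}X .$$

Substituting this inequality into itself and using (19) yields $X\lesssim Y+hX\lesssim Y$.

By (11), $\|\eta\|_\Gamma\lesssim Y$, so $|\langle\eta,q\rangle|\lesssim Y\|\nabla_hv\|$ for every $v$. Then (20) and Lemma 3(3) give $\|\pi\|\lesssim Y$. The remaining bounds follow from (16), (18) and $Y\lesssim h^{3/2}$. ∎

### 5.3 The three rows of the table

For the original method, $\|\zeta\|_\Gamma=\|g-P_Sg\|_\Gamma\lesssim h$. Under (P0), $\|\rho\|_\Gamma\lesssim h$, so $Y\lesssim h^{3/2}$. Under (P1), $\|\rho\|_\Gamma\lesssim h^2$, so $Y\lesssim h^2$. Proposition 6 and (11) give the first two rows.

For the corrected method, let $e_\lambda^0$ and $\eta^0$ be the errors of the first solve. By Proposition 6, both are $O(h^{3/2})$ in $L^2(\Gamma)$. By (3), $P_Dr=0$ and $P_Ss=0$. The defects of the second solve are

$$\rho=(\lambda-R_DP_D\lambda)+(R_De_\lambda^0-e_\lambda^0),\qquad\zeta=(g-R_SP_Sg)+(R_S\eta^0-\eta^0).$$

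So (3) gives $\|\rho\|_\Gamma+\|\zeta\|_\Gamma\lesssim h^{3/2}$, and hence $Y+h^{1/2}\kappa\lesssim h^2$. Proposition 6 gives the third row. ∎

## 6. Proof of Theorem 2

Here $r=s=0$, and again $\mathcal M=1$. Proposition 6 gives $\|\eta\|_\Gamma+\|e_\lambda\|_\Gamma\lesssim h^{3/2}$.

**Proof of (4).** For both mortars, (14) reads

$$P_\Lambda(P_S-P_D)g=P_\Lambda(\eta-\gamma e).\tag{21}$$

The norm of the right side is $\lesssim h^{3/2}+h^{-1/2}\|e\|$. This proves (4).

**Proof of (5).** Let $\bar\pi$ be the mean of $\pi$. Test (12) with the field of Lemma 3(3) for $q=\pi-\bar\pi$, chosen with $\gamma v=0$. This gives $\|\pi-\bar\pi\|\lesssim X+h^2$.

Next let $v\in V_S$ have $\gamma v=P_S\rho$ and all other values zero, where $\rho=\lambda-P_D\lambda$. Then

$$\|\nabla_hv\|\lesssim h^{-1/2}\|P_S\rho\|_\Gamma,\qquad\int\operatorname{div}_hv=-\int_\Gamma\rho=0 .$$

So $\pi$ can be replaced by $\pi-\bar\pi$ in (12), and

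$$\|P_S\rho\|_\Gamma^2=\langle\rho,\gamma v\rangle\lesssim\big(h^{-1/2}(X+h^2)+\|e_\lambda\|_\Gamma\big)\|P_S\rho\|_\Gamma .$$

Since $X\le\mathcal E_\nabla+Ch^2$ by (6), this proves (5).

**Reduction to one period.** Identify $\Gamma$ with $(0,1)$. In case 1, let $B\phi=\phi-P_D\phi$ and $Z=M_S$. In cases 2 and 3, let $B=P_S-P_D$ and $Z=\Lambda_h$. Let $P_Z$ be the projection onto $Z$. By (4) and (5), it suffices to prove

$$\liminf_{\nu\to\infty}\ \nu\,\|P_ZB\phi\|_\Gamma>0\qquad\text{for every non-constant }\phi\in H^2(0,1).\tag{22}$$

Suppose that for $\nu=1$ there is $\xi\in Z$ with $\langle Bx,\xi\rangle=1$, where $x$ is the coordinate function. In case 3 we also require $\xi(0)=\xi(1)=0$.

For general $\nu$, let $c_k$ be the mean of $\phi'$ on the block $(k/\nu,(k+1)/\nu)$. Define $\xi_\nu(x)=c_k\,\xi(\nu x-k)$ on that block. Then $\xi_\nu\in Z$ and $\|\xi_\nu\|_\Gamma\le\|\phi'\|_\Gamma\|\xi\|_\Gamma$.

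The function $\phi$ is within $O(\nu^{-2})$ in $L^2$ of a blockwise affine function with slopes $c_k$. The operator $B$ is uniformly bounded, acts block by block, and annihilates constants. Therefore

$$\nu\,\langle B\phi,\xi_\nu\rangle=\nu^{-1}\sum_kc_k^2+O(\nu^{-1})\longrightarrow\|\phi'\|_\Gamma^2>0 ,$$

which gives (22).

**Existence of $\xi$.** Let $\nu=1$. For $*\in\{S,D\}$ put $\Phi_*(x)=\int_0^x(t-P_*t)\,dt$. On a cell $(t_{k-1},t_k)$ of the corresponding grid,

$$\Phi_*(x)=\tfrac12(x-t_{k-1})(x-t_k).$$

So $\Phi_*$ vanishes exactly at the nodes of that grid.

In case 1, $P_ZBx=P_S\Phi_D'$. This vanishes only if every Stokes node is a Darcy node, that is, if $a\mid b$. In case 2, $P_ZBx=-P_D\Phi_S'$, which vanishes only if $b\mid a$. So $\xi$ exists in both cases.

In case 3, let $\widehat\Phi_*=\Phi_*+\ell_*^2/12$, where $\ell_*$ is the cell length. This function has mean zero on each cell of its grid, and $Bx=(\widehat\Phi_D-\widehat\Phi_S)'$. Suppose $Bx$ were orthogonal to all interior mortar hat functions. Integrating by parts, the means of $\widehat\Phi_D-\widehat\Phi_S$ over the 14 mortar cells would all be equal, and hence all zero. But with $y=\frac1{14}-\ell_*$,

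$$\int_0^{1/14}\widehat\Phi_*=\tfrac1{12}\,y(\ell_*-y)(\ell_*-2y).$$

In units of $1/1680$, the pair $(\ell_*,y)$ is $(112,8)$ for the Darcy grid and $(105,15)$ for the Stokes grid. The products are $8\cdot104\cdot96=79872$ and $15\cdot90\cdot75=101250$. They differ, so $\xi$ exists.

**Verification of (P1) in case 3.** Only the stability condition needs proof. Let $\nu=1$, and let $\xi\in\Lambda_h$ satisfy $P_D\xi=0$. Then $\xi$ has a zero in each interval $(\frac k{15},\frac{k+1}{15})$, $0\le k\le14$. This interval lies in $(\frac{k-1}{14},\frac{k+1}{14})$, where the $k$-th hat function is positive. By the Schoenberg–Whitney theorem, interpolation at such points is unique, so $\xi=0$.

Thus $\|\xi\|_\Gamma\le C\|P_D\xi\|_\Gamma$ for $\nu=1$. Scaling to each block gives the same constant for all $\nu$. ∎

**The hypotheses can be met.** Let $K=\mu\,\mathrm{Id}$ and let $\Omega_D$ be a rectangle. Take $0\ne\phi\in C_c^\infty(0,1)$ and a smooth cutoff $\chi$ with small support, equal to 1 near 0. Put

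$$\Psi=\big(\phi(x)+\tfrac{y^2}2\phi''(x)\big)\chi(y),\qquad u_S=(\Psi_y,-\Psi_x),$$

$$p_S=p_D=(\phi(x)+y\phi'(x))\chi(y),\qquad u_D=-\nabla p_D .$$

Define $f_S$ and $f_D$ by the equations. On $\Gamma$ we have $u_{S,1}=\sigma_{12}=\partial_yu_{S,2}=0$, and all boundary and interface conditions hold. Here $g=-\phi'$ and, up to the normalising constant, $\lambda=\phi$. Neither is constant.

## 7. Concluding remarks

The experiment in [1, §7.1] uses the interface grids of Theorem 2 with $(a,b)=(16,15)$, but different outer boundary conditions. Identity (21) uses only the flux-matching equation. Together with (22), it shows that in that experiment too the Stokes gradient error and the Darcy velocity error cannot both be $O(h^2)$ asymptotically. The last three Darcy velocity rates in [1, Table 3] are 1.98, 1.96 and 1.92, which is consistent with an emerging $h^{3/2}$ term.

Sharpness is claimed only for the errors in Theorem 2. In particular, I have not determined whether the Darcy pressure, the mortar and the $L^2$ Stokes velocity of the original (P0) method have order 2. Interfaces with corners are not covered.

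## References

1. W. M. Boon, D. Gläser, R. Helmig, K. Weishaupt, I. Yotov, *A mortar method for the coupled Stokes–Darcy problem using the MAC scheme for Stokes and mixed finite elements for Darcy*, arXiv:2402.10615 (2024).
2. T. Arbogast, L. C. Cowsar, M. F. Wheeler, I. Yotov, *Mixed finite element methods on nonmatching multiblock grids*, SIAM J. Numer. Anal. 37 (2000).
3. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
4. A. Buffa, C. de Falco, G. Sangalli, *Isogeometric analysis: stable elements for the 2D Stokes equation*, Int. J. Numer. Methods Fluids 65 (2011).
5. A. Buffa, G. Geymonat, *On traces of functions in $W^{2,p}(\Omega)$ for Lipschitz domains in $\mathbb R^3$*, C. R. Acad. Sci. Paris Sér. I 332 (2001).
6. J. Douglas, J. E. Roberts, *Global estimates for mixed methods for second order elliptic equations*, Math. Comp. 44 (1985).
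7. R. Durán, *Superconvergence for rectangular mixed finite elements*, Numer. Math. 58 (1990).
8. G. Geymonat, F. Krasucki, *On the existence of the Airy function in Lipschitz domains. Application to the traces of $H^2$*, C. R. Acad. Sci. Paris Sér. I 330 (2000).
9. V. Girault, P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986.
10. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
11. J. Li, S. Sun, *The superconvergence phenomenon and proof of the MAC scheme for the Stokes equations on non-uniform rectangular meshes*, J. Sci. Comput. 65 (2015).
12. X. Li, H. Rui, *Superconvergence of MAC scheme for a coupled free flow-porous media system with heat transport on non-uniform grids*, J. Sci. Comput. 90 (2022).
13. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
14. H. Rui, X. Li, *Stability and superconvergence of MAC scheme for Stokes equations on nonuniform grids*, SIAM J. Numer. Anal. 55 (2017).
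15. H. Rui, Y. Sun, *A MAC scheme for coupled Stokes–Darcy equations on non-uniform grids*, J. Sci. Comput. 82 (2020).
16. L. Saas, I. Faille, F. Nataf, F. Willien, *Finite volume methods for domain decomposition on nonmatching grids with arbitrary interface conditions*, SIAM J. Numer. Anal. 43 (2005). (An earlier use of linear interface reconstruction, as in §2.2.)
17. M.-C. Shiue, K. C. Ong, M.-C. Lai, *Convergence of the MAC scheme for the Stokes/Darcy coupling problem*, J. Sci. Comput. 76 (2018).
18. H. J. Stetter, *The defect correction principle and discretization methods*, Numer. Math. 29 (1978). (The principle behind the second solve in §2.2.)
19. A. Weiser, M. F. Wheeler, *On convergence of block-centered finite differences for elliptic problems*, SIAM J. Numer. Anal. 25 (1988).
20. B. Yang, E. T. Chung, *An implementation-friendly SDG scheme based on Cartesian grids for Stokes equations with pressure robustness and superconvergence*, arXiv:2609.24232 (2026).
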